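\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The weak John--Nirenberg inequality for $\BMO^p$]
{The sharp weak form of the John--Nirenberg inequality for all $L^p$-based norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\ge1$ and every level, we find the exact bound for the distribution function on the unit ball of $\BMO^p$ on an interval. It is obtained from a Bellman equation in one variable. As a consequence, the critical exponent in the weak John--Nirenberg inequality is attained for $p>2$, as conjectured by Slavin and Vasyunin. We also find the best constant in front of the exponential for all $p\ge3/2$.
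\end{abstract}

\maketitle

\section{Introduction}

The Bellman function method replaces an extremal problem by an equation for its value. On $\BMO$ it works best with the quadratic norm. The oscillation is then determined by two averages, and one arrives at the Monge--Amp\`ere equation. Other norms admit no such pair of averages (see the discussion in~\cite{S}). Here we use a Bellman equation of another kind, which has one variable and is available for every $L^p$-based norm.

Let $\av\vf I$ denote the mean of a real function $\vf$ over an interval $I$. For $1\le p<\infty$ we call $\av{|\vf-\av\vf I|^p}I^{1/p}$ the \emph{oscillation} of $\vf$ over $I$. The norm $\|\vf\|=\|\vf\|_{\BMO^p(J)}$ is the supremum of the oscillations over all subintervals of a bounded interval $J$.

\smallskip
\noindent{\bf Theorem} (John, Nirenberg~\cite{JN}). {\it There are $c_1,c_2>0$, depending only on $p$, such that for all $\la>0$}
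\begin{equation}\label{JN}
\frac1{|J|}\,|\{s\in J\colon|\vf(s)-\av\vf J|\ge\la\}|\le c_1e^{-c_2\la/\|\vf\|}.
\end{equation}

For $p=2$, Vasyunin and Volberg~\cite{VV} found the exact supremum of the left-hand side for each $\la$. If $\|\vf\|\le1$, it equals
\begin{equation}\label{VV}
1\quad(\la\le1),\qquad \la^{-2}\quad(1\le\la\le2),\qquad \tfrac14e^{2-\la}\quad(\la\ge2).
\end{equation}
Thus $c_2=1$, and the best $c_1$ serving all $\la$ is $e$. For $p=1$, Korenovskii~\cite{K} found the best exponent $c_2=2/e$, and Lerner~\cite{L} found the corresponding best constant $c_1=\frac12e^{4/e}$.

For other $p$ less is known. Slavin~\cite{S} for $p\le2$, and Slavin and Vasyunin~\cite{SV} for $p>2$, proved that the supremum of the admissible exponents $c_2$ is
\begin{equation}\label{omega}
\om=\om(p)=\Big(\int_0^\infty|v-1|^pe^{-v}\,dv\Big)^{1/p}
=\Big(\frac{\Gamma(p+1)}e+\frac1e\int_0^1s^pe^s\,ds\Big)^{1/p}.
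\end{equation}
For $1<p<2$, inequality~\eqref{JN} is proved in~\cite{S} with $c_2=\om$ and $c_1=(p-1)^{-1/(2-p)}$. This constant exceeds $e$ and tends to infinity as $p\to1$. For $p>2$ it is conjectured in~\cite{SV} that $c_2=\om$ is admissible. The exponent $\om$ and the bound~\eqref{VV} were carried over to the line and the circle in~\cite{SZ}.

We extend~\eqref{VV} to all $p\ge1$, with equality attained at every level. We then prove the conjecture and find the best $c_1$ for $p\ge3/2$. In particular, it equals $e^{\om(p)}$ for $3/2\le p\le3$.

Two ingredients come from earlier work. The rising sun lemma was applied to $\BMO$ by Klemes~\cite{Kl}, Korenovskii and Lerner, and for $p=1$ our upper estimate is essentially Lerner's iteration. The shape of our extremizers, two monotone tails separated by a zero plateau, is that of~\cite{VV}.

\section{Definitions and statements of the main results}

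\subsection{Bellman functions}
The function to be found is
$$
\D(\la)=\D_p(\la)=\sup\Big\{\frac1{|J|}|\{s\in J\colon|\vf(s)-\av\vf J|\ge\la\}|\colon\ \|\vf\|\le1\Big\},\qquad\la>0.
$$
It does not depend on $J$. Define $\la_*$ by
$$
\la_*^{-p}=\max_{0\le\theta\le1}\big[\theta(1-\theta)^p+(1-\theta)\theta^p\big].
$$
A function with two values and a single jump of size $\la$ has norm $\la/\la_*$. We shall see that $\la_*=2$ for $p\le3$.

For $g>0$ let $k_g$ be the following measure on $(0,\infty)$:
$$
k_g(du)=\frac{p(p-1)g}{1+(p-1)g^p}\,|u-g|^{p-2}\,du\quad(p>1),\qquad k_g=2g\,\delta_g\quad(p=1).
$$
Put $T_gV(z)=\int V(z-u)\,k_g(du)$. Our Bellman equation is
\begin{equation}\label{Bell}
V(z)=\max\Big\{z_+,\ \sup_{g>0}T_gV(z)\Big\},\qquad z\in\R.
\end{equation}
From now on $V$ is its least solution, that is, the increasing limit of the iterations
$$
V^{(0)}(z)=z_+,\qquad V^{(n+1)}(z)=\max\Big\{z_+,\ \sup_{g>0}T_gV^{(n)}(z)\Big\}.
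$$
It is finite by Lemma~\ref{basic} below. Set
$$
N(\la)=p(p-1)\int_0^\la V(z)(\la-z)^{p-2}\,dz\quad(p>1),\qquad N=V\quad(p=1).
$$
Finally, for $0\le w\le1$ let
$$
\sigma(w)=\frac{(1+w)^p+(1-w)^p}2-w^p,\qquad
R(\la,w)=\frac{\la^{-p}(1+w)^{-1}+w(1+w)^{p-1}-w^p}{\sigma(w)}.
$$
The function $R$ is used only for $p>3$.

\subsection{Main results}

\begin{theorem}\label{main}
For all $p\ge1$ and $\la>0$,
$$
\D(\la)=\begin{cases}
\min\{1,\la^{-p}\},&\la\le\la_*,\ \ p\le3,\\[3pt]
\min\big\{1,\ \min_{0\le w\le1}R(\la,w)\big\},&\la\le\la_*,\ \ p>3,\\[3pt]
1/N(\la),&\la\ge\la_*.
\end{cases}
$$
In each case the supremum defining $\D(\la)$ is attained.
\end{theorem}

\begin{cor}
The function $\D_2$ is given by~\eqref{VV}. For the classical norm,
$$
\D_1(\la)=\min\Big\{1,\ 2\min_{k\in\mathbb N}\Big(\frac k{2\la}\Big)^k\Big\}.
$$
\end{cor}

\begin{proof}
For $p=2$ equation~\eqref{Bell} reads $V(z)=\max\{z,\int_0^zV\}$ for $z\ge0$. Hence $V(z)=2e^{z-2}$ and $N(z)=4e^{z-2}$ for $z\ge2$. For $p=1$ we have $T_gV(z)=2gV(z-g)$, and induction gives $V^{(n)}(z)=\frac12\max_{k\le n+1}(2z_+/k)^k$. Therefore
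\begin{equation}\label{V1}
V(z)=\tfrac12\max_{k\in\mathbb N}\,(2z_+/k)^k\qquad(p=1).
\end{equation}
It remains to apply Theorem~\ref{main}.
\end{proof}

The upper estimate for $\D_1$ is contained in Lerner's proof~\cite{L}, where it is shown to be sharp at $\la=2$. The corollary says that it is sharp at every level.

The best $c_1$ in~\eqref{JN} for $c_2=\om$ is $K(p)=\sup_{\la>0}e^{\om\la}\D(\la)$.

\begin{theorem}\label{const}
The constant $K(p)$ is finite for every $p>1$. More precisely,
\begin{align*}
K(p)&=e^{\om}&&\text{if }\ \tfrac32\le p\le3,\\
K(p)&=\max_{\la_*/2\le\la\le\la_*}\ \min_{0\le w\le1}\ e^{\om\la}\min\{1,R(\la,w)\}\le e^{\om}&&\text{if }\ p>3,\\
K(p)&\le\max\Big\{e^{\om},\ \frac{e^2\om^p}{2\Gamma(p+1)}\Big\}\le e&&\text{if }\ 1<p<\tfrac32.
\end{align*}
\end{theorem}

In the last range Theorem~\ref{main} gives $K(p)=\sup_{\la\ge1}e^{\om\la}/N(\la)$, but we have no closed form for this number. It is not always $e^{\om}$, since $e^{2\om}\D(2)=2^{-p}e^{2\om}>e^{\om}$ for $p$ near $1$.

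Both theorems hold unchanged in $\R^d$ if intervals are replaced by rectangles with sides parallel to the axes. Indeed, the upper estimates use the geometry only through the rising sun lemma, which is proved for rectangles in~\cite{KLS}. The extremizers can be taken to depend on one coordinate.

\section{Proofs of the theorems}

\subsection{The upper estimate}
For $g>0$ put
$$
P_g(x)=|x-g|^p-1+\Big(g^{p-1}-\frac1g\Big)(x-g),\qquad H_g(x)=P_g(x_+).
$$
The function $P_g$ is convex, $P_g(0)=0$ and $P_g(g)=-1$. Consequently
\begin{equation}\label{HP}
H_g\le P_g\ \text{ on }\R,\qquad H_g\le0\ \text{ on }(-\infty,g].
\end{equation}
Taylor's formula for $|x-g|^p$ at $x=0$ gives
\begin{equation}\label{Taylor}
\int(x-u)_+\,k_g(du)-x_+=\frac g{1+(p-1)g^p}\,H_g(x).
\end{equation}

We use Riesz's rising sun lemma in the following form (see \cite{Kl} or \cite[Lemma~2.1]{L}). \emph{If $\vf\in L^1(J)$ and $\alpha\ge\av\vf J$, there are at most countably many disjoint intervals $I_j\subset J$ such that $\av\vf{I_j}=\alpha$ and $\vf\le\alpha$ a.e.\ outside their union.}

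\begin{lemma}[Main inequality]\label{sun}
If $\|\vf\|\le1$, $g>0$ and $y+g\ge\av\vf J$, then $\int_JH_g(\vf-y)\le0$.
\end{lemma}

\begin{proof}
Take the intervals $I_j$ for $\alpha=y+g$. By~\eqref{HP},
$$
\int_JH_g(\vf-y)\le\sum_j\int_{I_j}P_g(\vf-y)=\sum_j\int_{I_j}\big(|\vf-\av\vf{I_j}|^p-1\big)\le0.\qedhere
$$
\end{proof}

\begin{lemma}\label{basic}
{\rm(a)} We have $\la_*=2$ for $p\le3$, and $2(p+1)\le\la_*^p\le2^p$ for $p\ge3$.

{\rm(b)} We have $\int e^{-\om u}k_g(du)\le1$, with equality for $g=1/\om$.

{\rm(c)} The function $V$ is convex and $V(z)\le\om^{-1}e^{\om z-1}$. Moreover, $V(z)=z_+$ for $z\le\la_*$, and $V(z)>z$ for $z>\la_*$.
\end{lemma}

\begin{proof}
(a) The choice $\theta=\frac12$ shows that $\la_*\le2$. Let $p\ge3$ and $u=\theta(1-\theta)$. Then
$$
u\big[(1-\theta)^{p-1}+\theta^{p-1}\big]\le u(1-2u)^{\frac{p-1}2}
\le\frac1{p+1}\Big(\frac{p-1}{p+1}\Big)^{\frac{p-1}2}\le\frac1{2(p+1)}.
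$$
Thus $\la_*=2$ for $p=3$, and by H\"older's inequality also for $p<3$.

(b) The function $\psi(t)=\om^{-1}\log(1/t)$ has oscillation $1$ over every interval $(0,t)$. Choose $t$ so that $\av\psi{(0,t)}=g$. By~\eqref{HP},
$$
\int_0^\infty H_g(\psi)\le\int_0^tP_g(\psi)=0.
$$
If $g=1/\om$, then $t=1$ and equality holds. Now use~\eqref{Taylor} and $\int_0^\infty(\psi-u)_+\,dt=\om^{-1}e^{-\om u}$.

(c) By induction and (b), each $V^{(n)}$ is convex and at most $\om^{-1}e^{\om z-1}$. Let $z>0$. If $g\ge z$, then $H_g(z)\le0$. If $g=\theta z$ with $0<\theta<1$, then
$$
\theta H_g(z)=z^p\big[\theta(1-\theta)^p+(1-\theta)\theta^p\big]-1.
$$
By~\eqref{Taylor}, $V^{(1)}(z)=z$ exactly when $z\le\la_*$. Since $T_gV^{(n)}(z)$ depends only on the values to the left of $z$, the claim follows.
\end{proof}

For $p\le3$, part (a) can be written as
\begin{equation}\label{two}
\tfrac{1+w}2(1-w)^p+\tfrac{1-w}2(1+w)^p\le1,\qquad0\le w\le1.
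\end{equation}

Now let $|J|=1$, $\av\vf J=0$, $\|\vf\|\le1$ and $a_\pm=|\{\pm\vf\ge\la\}|$. Put $U(y)=\int_J(\vf-y)_+$. For $y\ge0$ we have $U(y)\ge a_+(\la-y)_+$. By Lemma~\ref{sun} and~\eqref{Taylor}, we also have
$$
U(y)\ge\int U(y+u)\,k_g(du),\qquad y\ge0,\ g>0.
$$
Induction gives $U(y)\ge a_+V^{(n)}(\la-y)$ for all $n$. Hence $U(y)\ge a_+V(\la-y)$ for $y\ge0$. The integral $\int\vf_+^p$ equals $p(p-1)\int_0^\infty U(y)y^{p-2}dy$ for $p>1$, and $U(0)$ for $p=1$. Therefore $\int\vf_+^p\ge a_+N(\la)$. Adding the same estimate for $-\vf$ and using $\int|\vf|^p\le1$, we obtain
\begin{equation}\label{upper}
\D(\la)\le1/N(\la)\le\la^{-p}\qquad\text{for all }\la>0.
\end{equation}

It remains to show that $a_++a_-\le R(\la,w)$ when $p>3$. We may assume that $R=R(\la,w)\le1$ and, by symmetry, that $a_-\ge a_+$. Let $g=(1+w)\la$ and $Q(x)=P_g(x+\la)$. Let $\ell$ be the tangent to $Q$ at $0$, and put $r=Q-\ell\ge0$. Direct computation gives
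\begin{gather*}
Q(0)=-\la^p\sigma(w)R,\qquad r(-\la)+r(\la)=2\la^p\sigma(w),\\
r(-\la)-r(\la)=\la^p\big[(1+w)^p-(1-w)^p-2pw^{p-1}\big]\ge0.
\end{gather*}
The last inequality holds because $(1+w)^p-(1-w)^p\ge2pw$. Since $Q(-\la)=0$, we have
$$
\la Q'(0)=r(-\la)+Q(0)\ge\la^p\sigma(w)(1-R)\ge0.
$$
Thus $\ell$ is nondecreasing. It follows that $H_g(x+\la)-\ell(x)$ is nonnegative, is at least $r(-\la)$ for $x\le-\la$, and is at least $r(\la)$ for $x\ge\la$. Lemma~\ref{sun} with $y=-\la$ now yields
$$
0\ge Q(0)+a_+r(\la)+a_-r(-\la)\ge\la^p\sigma(w)(a_++a_--R).
$$
All the upper estimates in Theorem~\ref{main} are proved.

\subsection{Extremizers for $\la\le\la_*$}
The next lemma is a familiar property of monotone functions (cf.~\cite{Kl}). We include the proof.

\begin{lemma}\label{mono}
The norm of a bounded nonincreasing function $\vf$ on $J=(0,L)$ is the supremum of its oscillations over the intervals $(0,t)$ and $(t,L)$.
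\end{lemma}

\begin{proof}
Let $\vf$ be nonconstant on $I=(a,b)$, and let $\alpha=\av\vf I$. By symmetry we may assume that $\alpha\ge\av\vf J$. Then $\av\vf{I'}=\alpha$ for some $I'=(0,t)\supset I$. Let $\ell$ be the affine function that agrees with $|x-\alpha|^p$ at $\vf(a+)$ and $\vf(b-)$. We have $|\vf-\alpha|^p\le\ell(\vf)$ on $I$, and the opposite inequality on $I'\setminus I$. If $I'\ne I$, then $\vf$ has mean $\alpha$ on both sets. So the mean of $|\vf-\alpha|^p$ is at most $\ell(\alpha)$ on the first set and at least $\ell(\alpha)$ on the second.
\end{proof}

Our extremizers are nonincreasing and odd about the midpoint of $J$. Hence only the intervals $(0,t)$ need to be checked.

Let $\la\le\la_*$, and let $\mu$ be the value of $\D(\la)$ claimed in Theorem~\ref{main}. Define $\vf$ on $(0,1)$ to be $\la$ on $(0,\mu/2)$, $-\la$ on $(1-\mu/2,1)$, and $0$ in between. For $t\le1-\mu/2$ the oscillation over $(0,t)$ is at most $\la/\la_*\le1$. For larger $t$ write $t=1/(1+w)$ with $0\le w\le1$. The mean over $(0,t)$ is $w\la$, and the oscillation is at most $1$ if and only if
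$$
\mu\,\sigma(w)+w^p-w(1+w)^{p-1}\le\frac{\la^{-p}}{1+w}.
$$
For $p>3$ this is the inequality $\mu\le R(\la,w)$. For $p\le3$ it suffices to prove it with $\la^{-p}$ replaced by $\mu$. The resulting inequality is affine in $\mu$. It is obvious for $\mu=0$ and coincides with~\eqref{two} for $\mu=1$. Thus $\|\vf\|\le1$ and $\D(\la)\ge\mu$.

\subsection{Extremizers for $\la\ge\la_*$}
Let $f(t)=\inf\{z\colon V'(z+)\ge t\}$ for $t>0$. This function is nondecreasing. It vanishes on $(0,1]$ and is at least $\la_*$ on $(1,\infty)$. Moreover,
$$
V(z)=\int_0^\infty(z-f)_+\,dt,\qquad N(z)=\int_0^\infty(z-f)_+^p\,dt.
$$
By~\eqref{Bell} and~\eqref{Taylor},
\begin{equation}\label{calH}
\mathcal H(z,g):=\int_0^\infty H_g(z-f)\,dt\le0\qquad\text{for all }z\in\R,\ g>0.
\end{equation}
We first record what follows when equality holds here.

\begin{lemma}\label{sat}
Let $z\ge\la_*$ and $\tau=V'(z+)$. Then $N(z)\ge\tau$. If $p>1$, $g=\av{z-f}{(0,\tau)}$ and $Z=z-f-g$, then
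\begin{equation}\label{crit}
\av{|Z|^p}{(0,\tau)}=1,\qquad\av{|Z|^{p-1}\sign Z}{(0,\tau)}=\frac{1-g^p}{pg}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=1$, and let $k$ be the largest index that gives the maximum in~\eqref{V1}. Then $\tau=kV(z)/z$. If $k\ge2$, comparison with the index $k-1$ gives $2z\ge k^k/(k-1)^{k-1}\ge2k$. So $z\ge k$ in all cases, and $N(z)\ge\tau$.

Let $p>1$. Suppose first that $z>\la_*$ and that $V$ is differentiable at $z$, so that $|\{f=z\}|=0$. The function $\gamma\mapsto T_\gamma V(z)$ is continuous and tends to $0$ as $\gamma\to0$ or $\gamma\to\infty$. Since $V(z)>z$, equation~\eqref{Bell} gives $\mathcal H(z,\gamma)=0$ for some $\gamma>0$. By~\eqref{calH} this is a maximum point of $\mathcal H$. Differentiation under the integral sign is justified by dominated convergence. In the directions $(1,1)$ and $(1,0)$ it gives
$$
\big((p-1)\gamma^{p-2}+\gamma^{-2}\big)\int_0^\tau(z-f-\gamma)\,dt=0,\qquad\int_0^\tau P_\gamma'(z-f)\,dt=0.
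$$
The first equality says that $\gamma=g$. Then $\mathcal H(z,g)=0$ and the second equality are the two identities~\eqref{crit}. For any other $z\ge\la_*$ we pass to the limit from the right along points of differentiability.

Finally, Jensen's inequality and the tangent line inequality for $|x|^p$ at $x=Z$ give
$$
N(z)/\tau=\av{(Z+g)^p}{(0,\tau)}\ge\max\{g^p,\,2-g^p\}\ge1.\qedhere
$$
\end{proof}

\begin{lemma}\label{moment}
Let $p\ge2$, $z\ge\la_*$ and $\tau=V'(z+)$. Let $y\ge0$, $1\le c\le p$ and $c(1-y)\le1$. If $\beta$ and $B$ are the means of $X=z-f+y$ and of $X^p$ over $(0,\tau)$, then $2(B-1)\ge c\beta$.
\end{lemma}

\begin{proof}
We have $X=Z+\beta\ge0$ and $\beta=g+y\ge g+1-1/c$. For $x\ge0$,
$$
x^p\ge|x-\beta|^p+\beta^p+p\beta^{p-1}(x-\beta).
$$
To see this, note that equality holds at $x=\beta$, and compare derivatives using the superadditivity of $x^{p-1}$. Average this inequality at $x=X$, and apply H\"older's inequality to $X\,|Z|^{p-1}\sign Z$. By~\eqref{crit} we get
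\begin{equation}\label{twob}
B-1\ge\beta^p,\qquad s:=B^{1/p}-1\ge\frac{\beta(1-g^p)}{pg}.
\end{equation}

If $\beta\le1$, then $g\le1/c$. Since $B-1\ge ps$, we obtain
$$
2(B-1)\ge\beta^p+\beta(1-g^p)/g\ge\beta/g\ge c\beta.
$$

If $\beta\ge1$ and $g\ge\frac35$, then
$$
\frac{2(B-1)}\beta\ge2\beta^{p-1}\ge2+2(c-1)\Big(\frac35-\frac1c\Big)=c+\frac{c^2-6c+10}{5c}>c.
$$

If $g\le\frac35$, we use also $s\ge\beta-1\ge g-1/c$:
\begin{align*}
2(B-1)\ge ps\big(2+(p-1)s\big)&\ge\beta(1-g^p)\Big(c-1+\frac{1+1/c}g\Big)\\
&\ge\beta\Big(1-\Big(\frac35\Big)^p\Big)\Big(c+\frac{2c+5}{3c}\Big).
\end{align*}
The last expression is at least $c\beta$ provided that $(5/3)^p\ge1+3c^2/(2c+5)$. Now $3c^2/(2c+5)\le3p^2/(2p+5)\le p^2/3$. With $x=p\log\frac53$ we have
$$
e^x-1\ge x+\tfrac{x^2}2+\tfrac{x^3}6\ge\big(\tfrac12+\tfrac2{\sqrt6}\big)x^2>\tfrac{p^2}3.\qedhere
$$
\end{proof}

Fix $\la\ge\la_*$ and put $h=(\la-f)_+$. First we claim that
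\begin{equation}\label{half}
\av{|h-\av h{(0,t)}|^p}{(0,t)}\le1\qquad\text{for all }t>0.
\end{equation}
Let $y=h(t)$ and $g=\av h{(0,t)}-y$. If $g=0$, then $h$ is constant on $(0,t)$. Otherwise
$$
\int_0^t\big(|h-\av h{(0,t)}|^p-1\big)=\int_0^tP_g(h-y)=\mathcal H(\la-y,g)\le0.
$$

The function $h$ vanishes beyond $b=V'(\la+)$, and $b\le N(\la)$ by Lemma~\ref{sat}. The extremizer is
$$
\vf(t)=h(t)-h(L-t),\qquad0<t<L=2N(\la).
$$
It is nonincreasing and has mean $0$. The mean of $|\vf|^p$ is $1$, and $|\{|\vf|\ge\la\}|\ge2=L/N(\la)$. We must show that its oscillation over each $(0,t)$ is at most $1$. For $t\le L-b$ this is~\eqref{half}.

So let $t=L-\delta$ with $0<\delta<b$. Put $w=\delta/t<1$ and $y=h(\delta)$. Regard the restrictions of $\vf$ to $(0,\delta)$ and to $(\delta,t)$ as random variables $X$ and $Y$. Then $Y$ is symmetric and $|Y|\le y\le X$. Write
$$
\beta=\E X,\qquad B=\E X^p\ge\beta^p,\qquad\eta=\E|Y|^p\le y^p,\qquad m=w\beta.
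$$
The mean of $\vf$ over $(0,t)$ is $m$, so we need
$$
F:=w\,\E|X-m|^p+(1-w)\,\E|Y-m|^p\le1.
$$
The identity $\int_0^L|\vf|^p=L$ becomes
\begin{equation}\label{norm}
2w(B-1)=(1-w)(1-\eta).
\end{equation}
Since $\eta\le B$, it implies $\eta\le1\le B$. By~\eqref{half} and convexity, $\E|X-m|^p\le(1-w)B+w$. Hence $F\le1$ follows from $\E|Y-m|^p\le1+w-wB$, which by~\eqref{norm} is
\begin{equation}\label{goal}
2\,\E|Y-m|^p\le1+w+(1-w)\eta.
\end{equation}
The left-hand side equals $\E\,\phi(|Y|^p)$, where $\phi(u)=(u^{1/p}+m)^p+|u^{1/p}-m|^p$. As in the usual proof of Hanner's inequalities, $\phi$ is concave for $p\ge2$ and convex for $p\le2$. Indeed, $\phi'(u)=(1+s)^{p-1}+|1-s|^{p-1}\sign(1-s)$ with $s=mu^{-1/p}$, and this expression is monotone in $s$.

If $\delta\le1$, then $X\equiv\la$. If $\delta>1$, then $z=f(\delta)=\la-y\ge\la_*$ and $\tau=V'(z+)\ge\delta$, and $h=z-f+y$ on $(0,\tau)$.

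\smallskip
\emph{The case $p\ge2$.} Let $\rho=\eta^{1/p}\le\min\{y,1\}$ and $c=(1-\rho^p)/(1-\rho)\in[1,p]$, with $c=p$ if $\rho=1$. We claim that $2(B-1)\ge c\beta$, that is,
\begin{equation}\label{claim}
\int_0^\delta(2h^p-ch-2)\,dt\ge0.
\end{equation}
On $[0,\infty)$ the function $2x^p-cx-2$ changes sign once, from minus to plus. It is nonnegative at $\la_*$, because $\la_*^p\ge p+1$ and $\la_*\le2$. This gives~\eqref{claim} for $\delta\le1$. For $\delta>1$, Lemma~\ref{moment} gives~\eqref{claim} with $\tau$ in place of $\delta$. The integrand changes sign at most once, from plus to minus, so~\eqref{claim} holds for $\delta\le\tau$ as well.

By~\eqref{claim} and~\eqref{norm}, $cm\le2w(B-1)\le1-\rho^p=c(1-\rho)$. Thus $\rho+m\le1$. Also $wB\le1$ by~\eqref{norm}, so $m^p\le w^pB\le w$. Jensen's inequality now gives
$$
2\,\E|Y-m|^p\le(\rho+m)^p+|\rho-m|^p\le1+\max\{\eta,w\},
$$
which implies~\eqref{goal}.

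\smallskip
\emph{The case $1\le p<2$.} On $[0,\beta^p]$ the graph of $\phi$ lies below its chord. With $\sigma=\sigma(w)$ this gives
\begin{equation}\label{chord}
\E|Y-m|^p\le m^p+\sigma\eta\le w^pB+\sigma\eta.
\end{equation}

If $\delta\le1$, then $X$ is constant, and
$$
F\le\big[w(1-w)^p+(1-w)w^p\big]B+(1-w)\sigma\eta.
$$
After $B$ is eliminated by~\eqref{norm}, the right-hand side is affine in $\eta\in[0,1]$. At $\eta=0$ it equals $\frac12(1-w^2)[(1-w)^{p-1}+w^{p-1}]\le1$. At $\eta=1$ it is the left-hand side of~\eqref{two}. Hence $F\le1$.

If $\delta>1$, Lemma~\ref{sat} gives $\E(X-y)^p=N(z)/\delta\ge1$. Therefore $B\ge1+y^p\ge1+\eta$, and by~\eqref{norm}
\begin{equation}\label{eta}
2w\eta\le(1-w)(1-\eta).
\end{equation}
Put $v=w^{p-1}$. By~\eqref{norm}, $2w^pB=v[1+w-(1-w)\eta]$. In view of~\eqref{chord}, inequality~\eqref{goal} will follow from
\begin{equation}\label{last}
\eta\,\big[2\sigma-(1-w)(1+v)\big]\le(1+w)(1-v).
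\end{equation}
The even Taylor coefficients of $(1+w)^p$ are nonnegative. Hence
$$
\sigma+w^p\le1+(2^{p-1}-1)w^2\le1+(p-1)w^2.
$$
So the bracket in~\eqref{last} is at most $(1+w)(1-v)+2(p-1)w^2$. By~\eqref{eta} and the concavity of $w^{p-1}$,
$$
2(p-1)w^2\eta\le(p-1)(1-w)(1-\eta)\le(1-v)(1-\eta).
$$
This proves~\eqref{last} and completes the proof of Theorem~\ref{main}.\qed

\subsection{The sharp constants}
We now prove Theorem~\ref{const}. Let $p>1$. By~\eqref{omega}, $\om(p)$ increases and $\om^p/\Gamma(p+1)$ decreases with $p$. At $p=1,2,3$ this ratio equals $2/e$, $1/2$ and $2/e-1/3<0.41$, respectively. We use the following minimum principle for renewal inequalities.

\begin{lemma}\label{compare}
Let $W(v)$ be either $\om V(v/\om)$ or $\om^pN(v/\om)$, extended by zero to $v\le0$. Let $\gamma>0$, $\Delta(v)=W(v)-\gamma e^v$ and $v_0\le v_1$. Suppose that $\Delta\ge0$ on $[v_0,v_1]$ and that
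$$
\int_{-\infty}^{v_0}\Delta(s)|x-s|^{p-2}\,ds\ge0\qquad\text{for all }x\ge v_1-1.
$$
Then $\Delta\ge0$ on $[v_0,\infty)$.
\end{lemma}

\begin{proof}
We have $V\ge T_{1/\om}V$. Since convolutions commute, also $N\ge T_{1/\om}N$. After rescaling, $k_{1/\om}$ becomes $C|u-1|^{p-2}du$, where $C\int_0^\infty e^{-u}|u-1|^{p-2}du=1$ by Lemma~\ref{basic}(b). Hence for $v\ge v_1$
$$
\Delta(v)\ge C\int_{-\infty}^v\Delta(s)|v-1-s|^{p-2}\,ds\ge C\int_{v_1}^v\Delta(s)|v-1-s|^{p-2}\,ds.
$$
Suppose that $e^{-v}\Delta(v)$ has a negative minimum on some interval $[v_1,v_2]$. At the minimum point this inequality fails, because $C\int_0^{v-v_1}e^{-u}|u-1|^{p-2}du<1$.
\end{proof}

\emph{The case $1<p\le2$.} Let $\chi(s)=s_+-2e^{s-2}$ for $s\le2$. This function has integral zero over $(-\infty,2)$, and it changes sign once, from minus to plus, at a point $s_0\in(0,1)$. We claim that
\begin{equation}\label{chi}
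\int_{-\infty}^2\chi(s)|x-s|^{p-2}\,ds\ge0\qquad\text{for }x\ge1.
\end{equation}
By the layer cake formula it suffices to show that $\chi$ has a nonnegative integral over each set $(x-r,x+r)\cap(-\infty,2)$. This is clear if $x+r\ge2$ or $x-r\ge s_0$. Otherwise $a=x-r\in(0,s_0)$, and the set consists of $(a,2-a)$ and a part where $\chi\ge0$. Since $\chi$ is concave on $(0,2)$, its mean over $(a,2-a)$ is at least its mean over $(0,2)$, which is positive.

Apply Lemma~\ref{compare} with $W(v)=\om V(v/\om)\ge v_+$, $\gamma=2e^{-2}$ and $v_0=v_1=2$. It gives $W(v)\ge2e^{v-2}$ for $v\ge2$. Using~\eqref{chi} with $x=v$, we then get
$$
\om^pN(v/\om)=p(p-1)\int_{-\infty}^vW(s)(v-s)^{p-2}\,ds\ge2\Gamma(p+1)e^{v-2},\qquad v\ge2.
$$
By~\eqref{upper}, $e^{\om\la}\D(\la)\le A:=e^2\om^p/(2\Gamma(p+1))$ for $\la\ge2/\om$.

On $[1,2/\om]$ we bound $e^{\om\la}\D(\la)$ by the convex function $e^{\om\la}\la^{-p}$. Its value at the left endpoint is $e^\om$. Its value at the right endpoint is at most $A$, because~\eqref{chi} with $x=2$ says that $2^p\ge2\Gamma(p+1)$. Therefore
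$$
e^\om=e^\om\D(1)\le K(p)\le\max\{e^\om,A\}\le e.
$$
At $p=3/2$ we have $\Gamma(5/2)=1.329\ldots$ and $\int_0^1s^{3/2}e^sds=0.834\ldots$, which give $A<2.22$ and $e^\om>2.35$. Since $A$ decreases and $\om$ increases with $p$, we get $K(p)=e^\om$ for $3/2\le p\le2$.

\smallskip
\emph{The case $p\ge2$.} Let $K_0=\max_{\la\le\la_*}e^{\om\la}\D(\la)$. Since $\D(\la_*/2)=1$, the maximum is attained on $[\la_*/2,\la_*]$, and $K_0\ge e^{\om\la_*/2}$. We use Stirling's bound $\Gamma(n+1)\le\sqrt{2\pi n}\,(n/e)^ne^{1/(12n)}$. It gives
$$
\om^p\le\tfrac12\Gamma(p+1)\le1.31\sqrt p\,(p/e)^p\le(p\log2)^p.
$$
Hence $e^{\om\la}\la^{-p}\le e^\om$ on $[1,2]$. So $K_0\le e^\om$, with equality for $p\le3$. It remains to prove that $N(\la)\ge e^{\om\la}/K_0$ for $\la\ge\la_*$.

Let $W(v)=\om^pN(v/\om)$ and $\gamma=\om^p/K_0$. Then $\Delta(s)\ge\chi(s):=s_+^p-\gamma e^s$. The set $\{\chi\ge0\}$ is an interval $[s_0,s_1]$. It contains $\om\la_*$, because $\D(\la_*)=\la_*^{-p}$. Put $v_0=\frac34(2p-1)$ and $v_1=v_0+1$. We shall check that
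\begin{equation}\label{ab}
\int_{-\infty}^{v_0}\chi(s)(v_0-s)^{p-2}\,ds\ge0,\qquad\chi(v_1)\ge0.
\end{equation}
Assume this for the moment. Then $s_0<v_0<v_1\le s_1$. For $x\ge v_0$ the ratio $(x-s)^{p-2}/(v_0-s)^{p-2}$ is nondecreasing in $s<v_0$, and $\chi$ changes sign there only at $s_0$. So the first inequality in~\eqref{ab} persists with $(x-s)^{p-2}$ in place of $(v_0-s)^{p-2}$. Lemma~\ref{compare} then gives $\Delta\ge0$ on $[s_0,\infty)$, as required.

Write $\Pi_n(v)=v^ne^{-v}/\Gamma(n+1)$. Evaluating the beta and gamma integrals, we see that~\eqref{ab} means
$$
\min\{\Pi_{2p-1}(v_0),\ \Pi_p(v_1)\}\ge\gamma/\Gamma(p+1).
$$
With $j(r)=r-1-\log r$, Stirling's bound gives
$$
-\log\Pi_n(v)\le n\,j(v/n)+\tfrac12\log(2\pi n)+\tfrac1{12n}.
$$
We have $j(\frac34)<0.038$, $j(\frac32)<0.095$, and $j'<0.4$ on $[\frac32,\frac{13}8]$. Also $v_1=\frac32p+\frac14$ and $0.1+\frac1{24}<\frac12\log\frac32$. Hence both $-\log\Pi_{2p-1}(v_0)$ and $-\log\Pi_p(v_1)$ are at most
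$$
M=0.095\,p+\tfrac12\log\big(2\pi(2p-1)\big).
$$
The inequality $\frac12\log(2\pi n)\le sn+\frac12\log(\pi/s)-\frac12$, used with $s=0.119$ and with $s=0.0358$, gives
\begin{equation}\label{M}
M\le\min\{0.333\,p+1.018,\ \ 0.1666\,p+1.702\}.
\end{equation}

To estimate $\gamma$, put $(q,\Lambda)=(\frac12,\frac{p+1}3)$ for $2\le p\le3$, and $(q,\Lambda)=(0.41,\frac{p+5}6)$ for $p>3$. Then $\om^p=\theta^pq\,\Gamma(p+1)$ for some $\theta\le1$. We need the estimates
$$
\tfrac12\Gamma(p+1)\ge\Big(\frac{p+1}3\Big)^p\quad(p\ge2),\qquad
0.82\,\Gamma(p+2)\ge\Big(\frac{p+5}3\Big)^p\quad(p\ge3).
$$
They hold at $p=2$ and $p=3$, respectively, so it suffices to compare logarithmic derivatives. Since $\Gamma'(x)/\Gamma(x)>\log(x-\frac12)$, the comparison reduces to $\log(1.5+1.5u)\ge u$ for $u=\frac p{p+1}\in[0,1]$, and to $\log(0.9+2.1u)\ge u$ for $u=\frac p{p+5}\in[\frac38,1]$. Both follow by concavity from the values at the endpoints.

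These two estimates and Lemma~\ref{basic}(a) show that $\om\la_*/2\ge\theta\Lambda$. Since $\Lambda\le p$, we conclude that
$$
\frac\gamma{\Gamma(p+1)}\le q\,\theta^pe^{-\theta\Lambda}\le q\,e^{-\Lambda}.
$$
Finally, $\Lambda-\log q$ exceeds $p/3+1.026$ in the first range and $p/6+1.724$ in the second. By~\eqref{M}, $qe^{-\Lambda}\le e^{-M}$. This proves~\eqref{ab} and Theorem~\ref{const}.\qed

\section{How to arrive at the equation and the extremizers}

This section is informal and is not used in the proofs.

The $L^p$-oscillation depends nonlinearly on the distribution of $\vf$, but only through the mean. The rising sun lemma produces intervals with a prescribed mean. On these intervals the constraint is linear, and any multiple of $\vf$ minus its mean can be added to the integrand at no cost. The function $P_g$ results from choosing the multiple for which the integrand vanishes at distance $g$ below the mean. One may then discard all lower values of $\vf$. What remains is an inequality that bounds $\int(\vf-y)_+$ from below by the same quantity at higher levels. Iterating it with the best $g$ at each level gives~\eqref{Bell}.

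The function $f$ describes the descent from the level $\la$ that takes the least room. To attain the bound~\eqref{upper}, both tails must follow this descent, and the mean of $|\vf|^p$ must equal $1$. This fixes the length of the zero plateau. For $p=2$ one recovers the constant and logarithmic pieces of the extremizers in~\cite{VV}. For $p=1$ the function~\eqref{V1} has infinitely many corners, so logarithmic pieces give way to power pieces separated by intervals of constancy. We know no closed form for $V$ at other values of $p$.

For $p>3$ the oscillation of a single jump is largest when the two steps have unequal lengths. For $\la$ near $1$ this makes the symmetric function attaining Chebyshev's bound inadmissible, and it accounts for the additional formula with $R$ in Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{JN} F.~John, L.~Nirenberg, {\em On functions of bounded mean oscillation}, Comm. Pure Appl. Math. {\bf14} (1961), 415--426.

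\bibitem{Kl} I.~Klemes, {\em A mean oscillation inequality}, Proc. Amer. Math. Soc. {\bf93} (1985), 497--500.

\bibitem{K} A.~A.~Korenovskii, {\em The connection between mean oscillations and exact exponents of summability of functions}, Mat. Sb. {\bf181} (1990), 1721--1727; English transl., Math. USSR-Sb. {\bf71} (1992), 561--567.

\bibitem{KLS} A.~A.~Korenovskyy, A.~K.~Lerner, A.~M.~Stokolos, {\em On a multidimensional form of F.~Riesz's ``rising sun'' lemma}, Proc. Amer. Math. Soc. {\bf133} (2005), 1437--1440.

\bibitem{L} A.~K.~Lerner, {\em The John--Nirenberg inequality with sharp constants}, C. R. Math. Acad. Sci. Paris {\bf351} (2013), 463--466; arXiv:1303.3310.

\bibitem{S} L.~Slavin, {\em The John--Nirenberg constant of $\BMO^p$, $1\le p\le2$}, arXiv:1506.04969.

\bibitem{SV} L.~Slavin, V.~Vasyunin, {\em The John--Nirenberg constant of $\BMO^p$, $p>2$}, St. Petersburg Math. J. {\bf28} (2017), 181--196; arXiv:1601.03848.

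\bibitem{SZ} D.~Stolyarov, P.~Zatitskiy, {\em Sharp transference principle for $\BMO$ and $A_p$}, arXiv:1908.09497.

\bibitem{VV} V.~Vasyunin, A.~Volberg, {\em Sharp constants in the classical weak form of the John--Nirenberg inequality}, Proc. Lond. Math. Soc. {\bf108} (2014), 1417--1434; arXiv:1204.1782.

\end{thebibliography}

\end{document}
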